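\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Not}[The]{Notation}
\newtheorem{Rem}[The]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\LL}{\mathbf L}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\wt}[1]{\langle \nu,#1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[Motivic Poincar\'e series of q.o.\ singularities]
{A short proof of the rational form of the motivic Poincar\'e series of quasi-ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cobo Pablos and Gonz\'alez P\'erez expressed the \emph{geometric motivic Poincar\'e series} of an irreducible quasi-ordinary hypersurface germ as a rational function governed by the Newton polyhedra of the \emph{logarithmic jacobian ideals}. We give a short, self-contained proof. It rests on one convex function, which gathers the support functions of all these polyhedra and has a closed formula. The proof also shows that part of their denominator can be omitted.
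\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface germ $(S,0)\subset(\C^{d+1},0)$ is \emph{quasi-ordinary} (q.o.) when it is defined by a Weierstrass polynomial whose discriminant is a monomial times a unit. An irreducible germ of this kind is parametrized, like a plane branch, by a fractional power series with finitely many \emph{characteristic exponents}.

Write $H_S$ for the set of arcs of $S$ centered at $0$, and $j_s$ for truncation modulo $t^{s+1}$. The sets $j_s(H_S)$ are constructible \cite{Gr}. Their classes are the coefficients of the \emph{geometric motivic Poincar\'e series}
\[
P_{\rm geom}^{(S,0)}(T)=\sum_{s\ge0}[j_s(H_S)]\,T^s\in K_0({\rm Var}_\C)[[T]].
\]
Denef and Loeser showed that such series become rational once $\LL=[\A^1]$ is inverted \cite{DL1}, and they treated plane branches in \cite{DL2}. Normal toric surfaces were handled by Lejeune-Jalabert and Reguera \cite{LR}, and all affine toric varieties by Cobo Pablos and Gonz\'alez P\'erez \cite{CG2}. For q.o.\ hypersurfaces, Rond described the truncated arcs and summed the series when the coordinates of the characteristic exponents are at least one \cite{Ro}. The general case is the main theorem of \cite{CG1}. It provides an explicit denominator, and a numerator in $\Z[\LL,T]$ determined by a lattice and by the Newton polyhedra of monomial ideals $\J_1,\dots,\J_d$.

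The proof in \cite{CG1} finds a minimal vertex of each polyhedron from one of the preceding polyhedron by a recursive algorithm. A series of inequalities is derived from this algorithm by case analysis and used to compute the coordinate rings of sets of jets, through a tower of localizations. Several further steps are imported from \cite{CG2}.

Here we reprove the theorem by treating the support functions $\ord_k$ of the polyhedra all at once, through
\[
D(\nu,s)=\max_{0\le k\le d}\bigl(ks-\ord_k(\nu)\bigr).
\]
When $k$ is left free, the optimization splits over the coordinates and no algorithm is needed. Its solution involves a single number $q$, and the same number controls the jets of arcs of order $\nu$. Below order $q$, the last coordinate of a jet is determined by the other coordinates and a point of a torus. From order $q$ on, it is arbitrary. We then sum over the cones of linearity of $D$, whose relevant rays give exactly the factors of index $d$ in the denominator of \cite{CG1}. Beyond elementary convexity, the proof uses only the classical structure of q.o.\ branches and the Hilbert--Serre theorem.

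Several ingredients come from earlier work. The ideals $\J_k$, the auxiliary series $P(S)$ and the subspace $\ell$ that detects equal sets of jets are those of \cite{CG1,CG2}, and so is the idea of summing over projections of cones. Sorting arcs by their orders goes back to \cite{LR,Is}. Rond \cite[\S\S3, 5, 6]{Ro} already uses the first characteristic exponent involving a given variable. He also has the argument of Lemma \ref{integral}, the triangular system in Proposition \ref{param}, an induction like that of Lemma \ref{compare}, and a criterion for a jet not to come from a coordinate section. What we add is the function $D$, the resulting uniform treatment of all jets, and the description of the rays. No result of these papers is assumed.

Sections \ref{sec-qo} and \ref{sec-arcs} fix notation on branches and arcs, and Section \ref{sec-main} contains the statements. The function $D$ is studied in Section \ref{sec-conv} and the jets in Section \ref{sec-jets}. The series is summed in Section \ref{sec-sum}. Section \ref{sec-ex} shows on an example that repeated factors of the denominator cannot simply be discarded. Convergence plays no role, and we use only that $\C$ is algebraically closed of characteristic zero.

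\section{Quasi-ordinary branches and fans}\label{sec-qo}

Let $e_1,\dots,e_d$ be the canonical basis of $M_0=\Z^d$ and put $[d]=\{1,\dots,d\}$. We write $\la^i$ for the coordinates of $\la\in\Q^d$, and we order $\Q^d$ coordinatewise. In the dual space, $\sigma=\R^d_{\ge0}$ has interior $\mathring\sigma$. We put $\nu_i=\wt{e_i}$ and call $\wt\la$ the \emph{weight} of $\la$.

Let $S$ be defined by an irreducible q.o.\ polynomial in $\C\{x_1,\dots,x_d\}[y]$ of degree $n$. The following facts are classical (see \cite{Ab}, \cite[Prop.~1.3]{Gau} and \cite{Li}). The polynomial has a root
\[
\zeta=\sum\beta_\la X^\la\in\C\{x_1^{1/n},\dots,x_d^{1/n}\},
\]
and the other roots are obtained by multiplying the $x_i^{1/n}$ by $n$-th roots of unity. An \emph{exponent} of $\zeta$ is a vector $\la$ with $\beta_\la\neq0$. There are \emph{characteristic} exponents $\la_1<\dots<\la_g$, with $g\ge0$, such that the lattices $M_j=M_{j-1}+\Z\la_j$ increase strictly and every exponent $\la$ lies in $M_0+\sum_{\la_j\le\la}\Z\la_j$.

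We put $M=M_g$ and denote by $N\subset\Z^d$ its dual. As in \cite{CG1}, the branch is taken \emph{normalized}: $\la_1$ is not of the form $ae_i$ with $a<1$. Collecting in $\zeta_j$ the terms with $\la\not\ge\la_j$, we have
\begin{equation}\label{split}
\zeta=\zeta_j+X^{\la_j}\varepsilon_j,\qquad \varepsilon_j(0)=\beta_{\la_j}\ne0 .
\end{equation}
For $i\in[d]$, let $\mu_i$ be the least characteristic exponent with nonzero $i$-th coordinate. If there is none, we put $\mu_i=\infty$ and give it infinite weight.

\begin{Lem}\label{expo}
Let $\la$ be an exponent of $\zeta$.
\begin{enumerate}
\item[(i)] It is an integral combination of the $\la_j\le\la$ and of the $e_i$ with $\la^i\ne0$.
\item[(ii)] If $\la^i\ne0$, then $\la\ge e_i$ or $\la\ge\mu_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\la$ as an integral combination of $e_1,\dots,e_d$ and of the $\la_j\le\la$. If $\la\not\ge\mu_i$, these $\la_j$ have zero $i$-th coordinate, so $\la^i$ is the coefficient of $e_i$ and is an integer. This gives (ii). It also gives (i), since $\la^i=0$ implies $\la\not\ge\mu_i$.
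\end{proof}

For $\Theta\subset[d]$, the \emph{coordinate section} $S_\Theta$ is the reduced germ cut out on $S$ by the equations $x_i=0$, $i\notin\Theta$. It is the irreducible q.o.\ hypersurface parametrized by the terms of $\zeta$ supported in $\Theta$, and its characteristic exponents are the $\la_j$ supported in $\Theta$ (see \cite{Li}). This branch is again normalized. The section $S_\emptyset$ is a point.

We also need a standard fact from convexity. Consider the maximum, or the minimum, of finitely many linear forms on a polyhedral cone $C$. Its domains of linearity and their faces form its \emph{fan}. Two points lie in the relative interior of the same cone of the fan if and only if they lie in the relative interior of the same face $C'$ of $C$ and the same forms attain the extremum at both. These forms then attain the extremum on the whole cone, and the cone spans the subspace of $\R C'$ on which they coincide.

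\section{Arcs on a quasi-ordinary hypersurface}\label{sec-arcs}

An arc $h\in H_S$ is a solution $(x_1(t),\dots,x_d(t),y(t))$ in $t\C[[t]]$ of the equation of $S$. Since that equation splits, there are roots $x_i(t)^{1/n}\in\C[[t^{1/n}]]$ whose substitution in $\zeta$ gives $y(t)$. We fix such roots for each arc and write $X^\la(h)$ for the value of $X^\la$.

The \emph{order} of $h$ is the vector $\nu$ with $\nu_i=\ord_t x_i(t)\in\Z_{>0}\cup\{\infty\}$. Weights are computed with the rule $0\cdot\infty=0$. The series $X^\la(h)$ is zero if $\wt\la=\infty$, and is $t^{\wt\la}$ times a unit of $\C[[t]]$ otherwise.

\begin{Lem}\label{integral}
If $\nu$ is the order of an arc, every finite weight $\wt{\la_j}$ is an integer.
\end{Lem}

\begin{proof}
By induction on $j$ and Lemma \ref{expo}(i), we have $\zeta_j(h)\in\C[[t]]$. By \eqref{split}, the series $y(t)-\zeta_j(h)$ has order $\wt{\la_j}$.
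\end{proof}

So an arc on which no $x_i$ vanishes has order $\nu\in\mathring\sigma\cap N$. For any such $\nu$, the set $H^*_\nu$ of arcs of order $\nu$ is obtained from $(x_1,\dots,x_d,\zeta)$ by the substitutions
\begin{equation}\label{subst}
X^\la\longmapsto c(\la)\,t^{\wt\la}\exp\langle u,\la\rangle,
\qquad c\in\Hom(M,\C^*),\quad u\in(t\C[[t]])^d .
\end{equation}

\section{The main results}\label{sec-main}

\begin{Def}[{cf.\ \cite[\S5]{CG1}}]
For $0\le k\le d$, let $\J_k$ be the set of sums of $k$ linearly independent vectors among $e_1,\dots,e_d,\la_1,\dots,\la_g$, at most one of which is a characteristic exponent. For $k\ge1$, the corresponding monomials generate the $k$-th \emph{logarithmic jacobian ideal}. Its Newton polyhedron $\mathcal N(\J_k)$ is the convex hull of $\J_k+\R^d_{\ge0}$. Let $\Sigma_k$ be the fan of the support function $\ord_k(\nu)=\min_{w\in\J_k}\wt w$ on $\sigma$. We put
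\[
\phi_k=\ord_k-\ord_{k-1},\qquad \Psi_k=k\phi_k-\ord_k\qquad(1\le k\le d),
\]
together with $\phi_0=0$ and $\phi_{d+1}=\infty$. Let $R$ be the set of primitive vectors of $N$ that span a ray of one of the fans $\Sigma_1,\dots,\Sigma_d$. Finally, put
\[
W_s(S)=j_s(H_S)\setminus\bigcup_{\Theta\ne[d]}j_s(H_{S_\Theta}),
\qquad P(S)=\sum_{s\ge0}[W_s(S)]\,T^s .
\]
\end{Def}

\begin{The}[{cf.\ \cite[Th.~5.8]{CG1}}]\label{key}
Let $\nu\in\mathring\sigma\cap N$, and let $s$ be an integer with $\phi_k(\nu)\le s<\phi_{k+1}(\nu)$. Then $j_s(H^*_\nu)$ is locally closed and isomorphic to $(\C^*)^k\times\A^{ks-\ord_k(\nu)}$.
\end{The}

The main theorem is the following.

\begin{The}[{cf.\ \cite[Th.~5.9]{CG1}}]\label{main}
For every irreducible q.o.\ hypersurface germ $(S,0)$ of dimension $d\ge1$,
\[
P(S)=\frac{Q}{(1-\LL^dT)\prod_{\nu\in R}\bigl(1-\LL^{\Psi_d(\nu)}T^{\phi_d(\nu)}\bigr)},
\]
where $Q\in\Z[\LL,T]$ depends only on the lattice $M$ and the polyhedra $\mathcal N(\J_1),\dots,\mathcal N(\J_d)$.
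\end{The}

\begin{Cor}[{cf.\ \cite[Cor.~5.10]{CG1}}]\label{cor}
We have
\[
P_{\rm geom}^{(S,0)}(T)=(1-T)^{-1}+\sum_{\Theta\ne\emptyset}P(S_\Theta).
\]
Hence this series is rational over $\Z[\LL]$, and it depends only on the lattices and the Newton polyhedra attached to the coordinate sections.
\end{Cor}

\begin{Rem}\label{reading}
The denominator in \cite[Th.~5.9]{CG1} is $\prod_{(a,b)\in B(S)}(1-\LL^aT^b)$. Here $B(S)$ consists of the pairs that occur in Theorem \ref{main}, together with the pairs $(\Psi_k(\nu),\phi_k(\nu))$ for which $k<d$ and $\nu\in\mathring\sigma$ is the primitive vector of a ray of one of $\Sigma_1,\dots,\Sigma_k$. Multiplying numerator and denominator by these additional factors recovers that theorem.

Although $B(S)$ is called a set in \cite{CG1}, we count a pair once for each ray that produces it, as do the products in \cite[Prop.~8.13]{CG1} from which the theorem is deduced there. If repetitions are discarded, the statement is false (Section \ref{sec-ex}).
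\end{Rem}

\section{Convexity properties of the function $D$}\label{sec-conv}

Let $\hat\Sigma$ be the fan of $D(\nu,s)=\max_{0\le k\le d}(ks-\ord_k(\nu))$ on $\sigma\times\R$.

If $\la_j$ is linearly independent of $(e_i)_{i\in K}$, then $\la_j\ge\mu_m$ for some $m\notin K$. So the functions $\ord_k$ can be computed from the vectors $\sum_{i\in K}e_i$ and $\mu_m+\sum_{i\in K}e_i$, with $m\notin K$, alone. Introduce the linear forms
\[
a_0=b_0=0,\qquad a_i=s-\nu_i,\qquad b_i=s-\wt{\mu_i}\qquad(i\in[d]).
\]
A \emph{label} is a pair $(m,K)$, where $m=0$ or $\mu_m\ne\infty$, and $K\subset[d]\setminus\{m\}$. Its \emph{form} is $b_m+\sum_{i\in K}a_i$, and its \emph{degree} is the coefficient of $s$ in this form. Thus $D$ is the maximum of the forms of all labels. A label, its form and its degree are \emph{optimal} at $(\nu,s)$ if the form attains the maximum there.

\begin{Not}\label{notation}
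To a point $(\nu,s)$ we attach
\begin{gather*}
I=\{i\in[d]:\nu_i\le s\},\qquad J=[d]\setminus I,\qquad r_i=1+\max(s-\nu_i,0),\\
q_0=s+1,\qquad q_i=r_i+\wt{\mu_i}\quad(i\in[d]),\\
q=\min(q_0,\dots,q_d),\qquad A=\{m:q_m=q\}.
\end{gather*}
We denote by $k$ the largest optimal degree. The point is \emph{essential} if $J\subset A$.
\end{Not}

\begin{Lem}\label{opt}
\begin{enumerate}
\item[(i)] We have $D(\nu,s)=\sum_{i=1}^d(r_i-1)+s+1-q$. A label $(m,K)$ is optimal if and only if
\[
m\in A\quad\text{and}\quad\{i:\nu_i<s\}\setminus\{m\}\subset K\subset I\setminus\{m\}.
\]
\item[(ii)] The optimal degrees are consecutive integers. We have $k=|I|+1$ if $A\cap J\ne\emptyset$, and $k=|I|$ otherwise.
\item[(iii)] We have $\phi_1\le\dots\le\phi_d$. If $s\ge0$, then $k$ is the unique integer with $\phi_k(\nu)\le s<\phi_{k+1}(\nu)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $m$, the form is largest when $K$ contains every $i\ne m$ with $a_i>0$ and no $i$ with $a_i<0$. Its value is then $\sum_i(r_i-1)+s+1-q_m$. This proves (i).

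For fixed $m\in A$, the optimal degrees fill an interval. It starts at $\#\{i:\nu_i<s\}$ or at the next integer. It ends at $|I|+1$ if $m\in J$, and at $|I|$ otherwise. This proves (ii).

For fixed $\nu$, the slope of the convex function $D(\nu,\cdot)$ grows from $0$ to $d$, and both one-sided slopes at a point are optimal degrees there. By (ii), each $l\in[d]$ is therefore an optimal degree for some real $s$. Comparing with the degrees $l\pm1$ gives $\phi_l(\nu)\le s\le\phi_{l+1}(\nu)$, so the $\phi_l$ are nondecreasing. The same comparison for the largest optimal degree gives the last assertion.
\end{proof}

In particular $\Psi_l=\sum_{i\le l}(\phi_l-\phi_i)\ge0$, and $\phi_d\ge\ord_d/d>0$ on $\sigma\setminus\{0\}$. So the factors in Theorem \ref{main} are polynomials, invertible as series in $T$.

\begin{Pro}\label{rays}
Let $\tau\in\hat\Sigma$ have an essential point in its relative interior. Then all points of $\tau$ are essential, and $s>0$ on $\tau\setminus\{0\}$. Each ray of $\tau$ is spanned either by $(0,1)$, where $D=d$, or by a vector $(\nu,\phi_d(\nu))$ with $\nu\in R$, where $D=\Psi_d(\nu)$.
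\end{Pro}

\begin{proof}
By Lemma \ref{opt}(i), a point is essential if and only if each $i\in[d]$ lies in $\{m\}\cup K$ for some optimal label $(m,K)$. This property passes from a relative interior point to all of $\tau$. At an essential point, each $i$ satisfies $s\ge\nu_i$ or $s\ge q-1=\wt{\mu_i}$. Hence $s>0$ unless the point is zero.

Clearly $D(0,1)=d$. Let $(\nu,s)$ span a ray of $\tau$, with $\nu\ne0$. We restrict all forms to $V\times\R$, where $V=\{\eta:\eta_i=0\text{ whenever }\nu_i=0\}$. There,
\begin{equation}\label{line}
\text{the optimal forms all coincide only on the line }\R(\nu,s).
\end{equation}
Call $m\in A$ \emph{low} if $m=0$ or $\nu_m<s$, and \emph{high} otherwise. The $\mu_m$ with $m$ high have weight $q-1$ and are totally ordered, so they define the same form on $V$. Hence the corresponding $b_m$ restrict to a single form $b$.

\emph{We have $s=\phi_d(\nu)$.} All elements of $J$ are high. If $m\ne0$ is low, then $\mu_m$ has weight less than $q-1$, so $\mu_m<\mu_i$ and $\mu_m^i=0$ for all $i\in J$. If $|J|\ge2$, choose $\eta\ne0$ supported in $J$ with $b(\eta,0)=0$. All optimal forms vanish at $(\eta,0)$, contrary to \eqref{line}. So $|J|\le1$, and $k=d$ by Lemma \ref{opt}(ii). By \eqref{line} the optimal forms do not all coincide at $(0,1)$, so there is a second optimal degree. Hence $d-1$ is optimal too. This gives $s=\phi_d(\nu)$ and $D(\nu,s)=\Psi_d(\nu)$.

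\emph{The vector $\nu$ spans a ray of some $\Sigma_l$.} Let $Z$ be the set of those $i$ with $\nu_i=s$ that belong to $K$ for some optimal label $(m,K)$. After subtracting $\sum_{\nu_i<s}a_i$, the optimal forms become
\[
\omega_m+\sum_{i\in K\cap Z}a_i ,
\]
where $\omega_m=b_m-a_m$ has degree $0$ for $m$ low, and $\omega_m=b$ has degree $1$ for $m$ high. Let $l$ be the least optimal degree if $Z=\emptyset$, and the next one otherwise. Take $\eta$ in the smallest cone of $\Sigma_l$ containing $\nu$. The optimal labels of degree $l$ correspond to minimizers for $\ord_l(\nu)$, so their forms coincide at $(\eta,s')$ for every $s'$.
\begin{itemize}
\item If $Z=\emptyset$, these forms are the $\omega_m$ with $m$ low, since two degrees occur. Choose $s'$ so that $b$ takes their common value.
\item If $Z\ne\emptyset$, these forms include $\omega+a_i$ for every $i\in Z$ and every $\omega$ of least degree among the $\omega_m$. They also include every other $\omega_m$. Choose $s'$ so that one $a_i$ with $i\in Z$ vanishes. Then all these $a_i$ vanish and all the $\omega_m$ coincide.
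\end{itemize}
In both cases all optimal forms coincide at $(\eta,s')$, so $\eta\in\R\nu$ by \eqref{line}. Thus $\nu$ spans a ray of $\Sigma_l$. If $l=0$, this ray is an edge of $\sigma$ and belongs to $\Sigma_1$ as well.
\end{proof}

\section{The sets of jets $j_s(H^*_\nu)$}\label{sec-jets}

Fix $\nu\in\mathring\sigma\cap N$ and an integer $s\ge0$, and keep Notation \ref{notation}. Let $\la_1,\dots,\la_p$ be the characteristic exponents of weight less than $q$. Let $\Lambda_j$ be the lattice generated by $(e_i)_{i\in I}$ and $\la_1,\dots,\la_j$. We put $\Lambda=\Lambda_p$ and $\ell=\Q\Lambda$.

\begin{Lem}\label{below}
Let $\la$ be an exponent of $\zeta$.
\begin{enumerate}
\item[(i)] If $\la^i\ne0$, then $\wt\la+r_i\ge q$.
\item[(ii)] If $\wt\la<q$ and $\la^i\ne0$ for some $i\in J$, then $i\in A$ and $\la=\mu_i$.
\item[(iii)] If $\wt\la<q$, then $\la$ is an integral combination of $(e_i)_{i\in I}$ and of the $\la_j\le\la$. In particular $\la\in\Lambda$.
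\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from Lemma \ref{expo}(ii), since $\nu_i+r_i\ge q_0$ and $\wt{\mu_i}+r_i=q_i$. In (ii) we have $\nu_i\ge q$, which excludes $\la\ge e_i$. So $\la\ge\mu_i$, and equality must hold throughout in
\[
q-1\ge\wt\la\ge\wt{\mu_i}=q_i-1\ge q-1 .
\]
In (iii), either $\la$ is supported in $I$ and Lemma \ref{expo}(i) applies, or $\la$ is characteristic by (ii).
\end{proof}

\begin{Lem}\label{ell}
The space $\ell$ has dimension $k$. It is spanned by the vectors $e_i$ $(i\in K)$ and $\mu_m$ $(m\ne0)$ of the optimal labels $(m,K)$. The point $(\nu,s)$ is essential if and only if $\ell$ lies in no coordinate hyperplane.
\end{Lem}

\begin{proof}
For $0\ne m\in A$, the weight of $\mu_m$ is $q-r_m<q$. So $\ell$ contains the vectors of every optimal label. By Lemma \ref{below}(ii), it is spanned by the $e_i$ with $i\in I$ and the $\mu_i$ with $i\in A\cap J$, and its $i$-th coordinate vanishes identically exactly when $i\in J\setminus A$. The $\mu_i$ with $i\in A\cap J$ have weight $q-1$, so they are equal. Hence $\dim\ell=k$ by Lemma \ref{opt}(ii), and the vectors of any optimal label of degree $k$ form a basis.
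\end{proof}

Let $Y$ be the variety of triples $(c,u,z)$ with
\[
c\in\Hom(\Lambda,\C^*),\qquad u\in(t\C[t])^d,\ \ \deg u_i<r_i,\qquad z\in t^q\C[t],\ \ \deg z\le s .
\]
Let $\Phi(c,u,z)$ be the $s$-jet of $\C^{d+1}$ given by $x_i=0$ for $i\in J$ and
\[
x_i=c(e_i)\,t^{\nu_i}\exp u_i\quad(i\in I),\qquad
y=z+\sum_{\wt\la<q}\beta_\la\,c(\la)\,t^{\wt\la}\exp\langle u,\la\rangle .
\]
This defines a morphism, by Lemma \ref{below}(iii).

\begin{Pro}\label{param}
The morphism $\Phi$ is a locally closed immersion with image $j_s(H^*_\nu)$. If $(\nu,s)$ is not essential, this image lies in $j_s(H_{S_\Theta})$ for some $\Theta\ne[d]$.
\end{Pro}

\begin{proof}
Let $\xi$ be obtained from $\zeta$ by deleting any set of terms of weight at least $q$. We claim that the substitutions \eqref{subst} in $(x_1,\dots,x_d,\xi)$ produce exactly the jets in $\Phi(Y)$.

Adding a multiple of $t^{r_i}$ to $u_i$ changes neither $x_i$ modulo $t^{s+1}$ nor, by Lemma \ref{below}(i), $\xi$ modulo $t^q$. So every jet produced lies in $\Phi(Y)$.

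Conversely, every character of $\Lambda$ extends to $M$, and it remains to realize every $z$. There is nothing to do if $q=s+1$. Otherwise take $m\in A$, so that $m\ne0$ and $\wt{\mu_m}=q-r_m<\nu_m$. By Lemma \ref{expo}(ii), $\mu_m$ is the only exponent of least weight among the exponents of $\xi$ with nonzero $m$-th coordinate. Adding $t^{r_m}v$ to $u_m$, with $v\in\C[[t]]$, therefore adds to the value of $\xi$ a series
\[
t^q\bigl(\alpha v+t\,G(t,v)\bigr),\qquad
\alpha=\beta_{\mu_m}c(\mu_m)\,\mu_m^m\ne0,\quad G\in\C[v][[t]].
\]
By solving for the coefficients of $v$ one after another, we can make this any element of $t^q\C[[t]]$. The claim follows.

Taking $\xi=\zeta$ gives $\Phi(Y)=j_s(H^*_\nu)$. If $i\in J\setminus A$, Lemma \ref{below}(ii) allows us to take $\xi=\zeta|_{x_i=0}$. Replacing $x_i(t)$ by $0$ then leaves the jet unchanged and gives an arc of $S_{[d]\setminus\{i\}}$.

Finally we invert $\Phi$. For $i\in J$ we have $u_i=0$. For $i\in I$, we read $c(e_i)$ and $u_i$ from $x_i$, dividing only by $c(e_i)$. Let $j\le p$. An exponent $\la\ne\la_j$ of weight at most $\wt{\la_j}$ satisfies $\la\not\ge\la_j$, so it lies in $\Lambda_{j-1}$ by Lemma \ref{below}(iii). Thus the coefficient of $t^{\wt{\la_j}}$ in $y$ is $\beta_{\la_j}c(\la_j)$ plus a regular function of $u$ and $c|_{\Lambda_{j-1}}$. We recover in turn $c(\la_1),\dots,c(\la_p)$ and then $z$, dividing only by functions that vanish nowhere on $\Phi(Y)$. So the coordinate ring of $Y$ is generated by pull-backs of regular functions on an affine open set containing $\Phi(Y)$, and $\Phi$ is a closed immersion into that set.
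\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemmas \ref{opt} and \ref{ell}, the integer $k$ of the statement is the largest optimal degree, and $Y\cong(\C^*)^k\times\A^{D(\nu,s)}$ with $D(\nu,s)=ks-\ord_k(\nu)$. Apply Proposition \ref{param}.
\end{proof}

We now compare arcs with the same jet. Notation \ref{notation}, the definitions of $p$ and $\Lambda_j$, and Lemma \ref{below}(i) remain valid for the order $\nu$ of any arc, even if some $\nu_i$ are infinite.

\begin{Lem}\label{compare}
Let $h,h'\in H_S$ have the same $s$-jet, and let $\nu$ be the order of $h$. For $j\le p$, the series $X^{\la_j}(h')$ is nonzero and has the same initial term as $X^{\la_j}(h)$.
\end{Lem}

\begin{proof}
We use induction on $j$. Since $\wt{\la_j}<q\le s+1$, by \eqref{split} it suffices to prove that $X^\la(h')\equiv X^\la(h)$ modulo $t^q$ for every exponent $\la$ of $\zeta_j$.

Suppose that $\la^i\ne0$ for some $i\in J$. Then $\wt{\mu_i}\ge q-1\ge\wt{\la_j}$, so $\mu_i\ge\la_j$ and $\la\not\ge\mu_i$. Hence $\la\ge e_i$, and both series vanish modulo $t^{s+1}$.

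Otherwise $\la\in\Lambda_{j-1}$ by Lemma \ref{expo}(i), so $X^\la(h')/X^\la(h)$ has initial term $1$ by induction. For $i\in I$, the quotient $x_i'/x_i$ of the coordinates of the two arcs lies in $1+t^{r_i}\C[[t]]$. Comparing $n$-th powers gives
\[
X^\la(h')=X^\la(h)\prod_{i\in I}(x_i'/x_i)^{\la^i},
\]
where the powers are binomial series. The congruence follows from Lemma \ref{below}(i).
\end{proof}

\begin{Pro}\label{equal}
Let $\nu,\nu'\in\mathring\sigma\cap N$. If $(\nu,s)$ and $(\nu',s)$ have the same optimal labels and $\nu|_\ell=\nu'|_\ell$, then $j_s(H^*_\nu)=j_s(H^*_{\nu'})$. Otherwise these two sets are disjoint.
\end{Pro}

\begin{proof}
We mark with a prime the objects attached to $(\nu',s)$. If the two sets meet, then $\nu$ and $\nu'$ agree on $\ell$ and on $\ell'$, by Lemma \ref{compare}. By Lemma \ref{ell}, a form that is optimal at either point then takes the same value at both. So the optimal labels are the same.

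Conversely, assume the two conditions. Lemma \ref{ell} gives $\ell=\ell'$ and $D(\nu,s)=D(\nu',s)$. Since $e_i\in\ell$ for $i\in I\cup I'$, we have $I=I'$ and $r_i=r_i'$ for all $i$. Then $q=q'$ by Lemma \ref{opt}(i). An exponent of weight less than $q$ for $\nu$ or for $\nu'$ lies in $\ell$, so its two weights agree. Hence $\Phi=\Phi'$.
\end{proof}

\begin{Pro}\label{section}
Let $h$ be an arc of $S_\Theta$ whose coordinates $x_i$, $i\in\Theta$, have finite orders $\nu_i$. Suppose that $((\nu_i)_{i\in\Theta},s)$ is essential for $S_\Theta$. Then every arc $h'\in H_S$ with the same $s$-jet has $x_i'\ne0$ for all $i\in\Theta$.
\end{Pro}

\begin{proof}
This is clear if $\nu_i\le s$, so assume $\nu_i>s$. The characteristic exponents not supported in $\Theta$ have infinite weight, so $q_i$ and $q$ are the same for $S_\Theta$ and for $S$. By hypothesis $\wt{\mu_i}=q-1$. Lemma \ref{compare} gives $X^{\mu_i}(h')\ne0$, and hence $x'_i\ne0$.
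\end{proof}

\section{Summation of the series $P(S)$ and proofs of the main results}\label{sec-sum}

We use the Hilbert--Serre theorem in the following form (see \cite[Th.~8.20]{MS}). Grade $\C[U_1,\dots,U_r]$ by $\deg U_i=(\alpha_i,\gamma_i)\in\Z_{\ge0}\times\Z_{>0}$. Then the Hilbert series, in variables $\LL$ and $T$, of a finitely generated $\Z_{\ge0}^2$-graded module is the quotient of an element of $\Z[\LL,T]$ by $\prod_i(1-\LL^{\alpha_i}T^{\gamma_i})$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{param}, and Proposition \ref{section} with $\Theta=[d]$, the set $W_s(S)$ is the union of the sets $j_s(H^*_\nu)$ with $(\nu,s)$ essential. By Proposition \ref{rays}, there are finitely many such $\nu$ for each $s$.

Let $\tau$ run through the cones of $\hat\Sigma$ whose relative interior $\mathring\tau$ consists of essential points of $\mathring\sigma\times\R$. By Lemma \ref{ell}, $k$ and $\ell$ take constant values $k_\tau$ and $\ell_\tau$ on $\mathring\tau\cap(N\times\Z)$. Let $E_\tau$ be the image of this set under $\pi(\nu,s)=(\nu|_{\ell_\tau},s)$. On $\tau$, the functions $D$ and $s$ are linear forms that factor through $\pi$. Proposition \ref{equal} and Theorem \ref{key} give
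\begin{equation}\label{sum}
P(S)=\sum_\tau(\LL-1)^{k_\tau}\sum_{v\in E_\tau}\LL^{D(v)}T^{s(v)} .
\end{equation}

Let $v_1,\dots,v_r\in N\times\Z$ be the generators of the rays of $\tau$ given by Proposition \ref{rays}. Grade the vector space with basis $E_\tau$ by $(D,s)$, and let $U_i$ act on it as translation by $\pi(v_i)$. A point of $\mathring\tau$ is a combination of the $v_i$ with positive coefficients, and these can be brought into $(0,1]$ by subtracting nonnegative integers. So this module is generated by the images of the finitely many lattice points of $\sum_i(0,1]\,v_i$. Its Hilbert series is the inner sum in \eqref{sum}, which therefore has denominator $\prod_i(1-\LL^{D(v_i)}T^{s(v_i)})$. By Proposition \ref{rays}, this product divides the denominator in the statement.

It remains to see that $M$ and the polyhedra determine \eqref{sum}. They determine $N$, $\sigma$ and $D$, hence also $\hat\Sigma$ and $k$. Since $\zeta$ is normalized, the $e_i$ are the vertices of $\mathcal N(\J_1)$ on the edges of the dual cone of $\sigma$. By the proof of Lemma \ref{ell}, the space $\ell$ is spanned by the $e_i$ with $\nu_i\le s$ and any vertex of $\mathcal N(\J_k)$ of least weight. By the same lemma, $\ell$ decides whether $(\nu,s)$ is essential.
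\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The sets $W_s(S_\Theta)$ cover $j_s(H_S)$, as one sees by choosing for each jet a minimal section to which it lifts. By Proposition \ref{param} applied to $S_\Theta$, a jet in $W_s(S_\Theta)$ comes from an arc as in Proposition \ref{section}. If the jet also lies in $W_s(S_{\Theta'})$, that proposition gives $\Theta\subset\Theta'$, and $\Theta=\Theta'$ by symmetry. So the covering is a partition. Finally, $W_s(S_\emptyset)$ is a point, and Theorem \ref{main} applies to the other sections.
\end{proof}

\section{An example}\label{sec-ex}

Let $S$ be given by $y^2=x_1x_2x_3$. The lattice $N$ consists of the $\nu\in\Z^3$ for which $\gamma=(\nu_1+\nu_2+\nu_3)/2$ is an integer. For $\nu_1\le\nu_2\le\nu_3$ we have
\[
\phi_1=\nu_1,\qquad\phi_2=\nu_2,\qquad\phi_3=\min(\nu_3,\gamma).
\]
The set $R$ consists of the permutations of $(0,0,2)$, $(0,1,1)$ and $(2,2,2)$. At these vectors $(\Psi_3,\phi_3)$ equals $(2,1)$, $(1,1)$ and $(0,2)$ respectively. The additional pairs of Remark \ref{reading} equal $(0,2)$.

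Two coordinates of $\nu$ cannot both exceed $\gamma$, so $|J|\le1$ at every essential point. Thus $(\nu,s)$ is essential exactly when $k=3$, that is, when $s\ge\phi_3(\nu)$. Summing over $s$ in \eqref{sum} gives
\[
P(S)=\frac{(\LL-1)^3}{1-\LL^3T}\sum_{\nu\in\mathring\sigma\cap N}\LL^{\Psi_3(\nu)}T^{\phi_3(\nu)}.
\]

Put $F=\LL T/(1-\LL T)$. The vectors with $\nu_3>\nu_1+\nu_2$ are indexed by $\nu_1,\nu_2\ge1$ and $\gamma>\nu_1+\nu_2$. Their terms $\LL^{2\gamma-\nu_1-\nu_2}T^\gamma$ add up to $F^2\LL^2T/(1-\LL^2T)$, and there are three regions of this kind.

The remaining vectors are $(\alpha_2+\alpha_3,\alpha_1+\alpha_3,\alpha_1+\alpha_2)$, with integers $\alpha_i\ge0$ of which at most one is zero. With $m=\min_i\alpha_i$, their terms are $T^{2m}(\LL T)^{\alpha_1+\alpha_2+\alpha_3-3m}$. These add up to $3F^2$ for $m=0$, and to $T^{2m}(1+3F+3F^2)$ for each $m\ge1$. Therefore
\[
P(S)=\frac{(\LL-1)^3}{1-\LL^3T}\left(\frac{3F^2}{1-\LL^2T}+\frac{T^2(1+3F+3F^2)}{1-T^2}\right).
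\]
At $T=\LL^{-1}$, the coefficient of $F^2$ in the bracket is $-3\LL/(\LL^2-1)\ne0$. So $P(S)$ has a double pole there. The denominator of Theorem \ref{main} contains $(1-\LL T)^3$, whereas a product over the distinct pairs $(3,1)$, $(2,1)$, $(1,1)$, $(0,2)$ would allow only a simple pole.

\end{document}
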